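\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{High-dimensional Aalen models without sparsity or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Aalen's additive hazards model in its original form, where each coefficient is an arbitrary function of time, when the number $d$ of covariates is much larger than the sample size $n$. If the model defines a nonnegative hazard on a box of covariate values, all the cumulative effects admit finite-sample confidence bands of width $\sqrt{\log d/n}$, with no sparsity and no smoothness. These bands give a sharp oracle inequality, uniform in time. A second step estimates the bias itself. When $s$ covariates are active, it recovers one effect at the rate $n^{-1/2}+\min(s\log d/n,\sqrt{\log d/n})$, with a Gaussian limit if $s\log d=o(\sqrt n)$. These rates are minimax optimal for $d\ge n^{1+\kappa}$. For sparse models, we also obtain the Gaussian limit without the condition on the box.
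\end{abstract}

\section{Introduction}

A survival study with genomic covariates is meant to tell which markers act on the risk, at which stage of the follow-up, and with what margin of error. Two features make this hard: the markers outnumber the patients, and their effects need not be constant in time.

The second feature is the one that Aalen's model \cite{aalen} was designed for. It assumes that the hazard of an individual with covariates $x\in\R^d$ is
\begin{equation}\label{eq:aalen}
\alpha(t,x)=\beta_0(t)+\sum_{j=1}^d x_j\beta_j(t),
\end{equation}
where $\beta_0,\dots,\beta_d$ are unknown functions. The targets are the cumulative effects $B_j(t)=\int_0^t\beta_j(u)\,du$. Let $N_i$ count the observed failures of individual $i$. Let $U_i(t)$ be its covariate vector, with a leading $1$, while it is at risk, and $0$ otherwise. Aalen's estimator of $B=(B_0,\dots,B_d)$ is
\begin{equation}\label{eq:classical}
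\frac1n\sum_{i=1}^n\int_0^tG(u)^{-1}U_i(u)\,dN_i(u),
\qquad G(u)=\frac1n\sum_{i=1}^nU_i(u)U_i(u)^\top .
\end{equation}
For fixed $d$, it is $\sqrt n$-consistent and asymptotically Gaussian as a process \cite{abgk,ms}. It has no bandwidth and requires no smoothness of the $\beta_j$. For $d\ge n$, it is not defined.

The high-dimensional theory has been built on a smaller model, that of Lin and Ying \cite{linying}, where $\beta_1,\dots,\beta_d$ are constants. Ga\"iffas and Guilloux \cite{gg} proved sharp oracle inequalities there for a Lasso with data-driven weights. Lin and Lv \cite{linlv} studied variable selection, and Hou, Bradic and Xu \cite{hbx} studied inference on a treatment effect. For the Cox model with constant coefficients, see \cite{huang} for oracle inequalities and \cite{fnl,ybs,fgll} for inference. The fast rates and the confidence intervals in these works rest on sparsity. Penalized methods for time-varying coefficients rest on smoothness as well, through splines or kernels \cite{hh,qss}. We know of no counterpart to the theory of \eqref{eq:classical} for $d>n$.

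The usual approach does not extend to this case. A Lasso exploits sparsity by pooling many failures that share one coefficient vector, and in \eqref{eq:aalen} no two failures do. Debiasing starts from an estimator with a small $\ell_1$ error, and without smoothness the functions $\beta_j$ have no uniformly consistent estimator. This paper gives a minimax theory for \eqref{eq:aalen} by another route. Its contributions are the following.

\emph{First contribution.} Sparsity is not needed for confidence bands. If \eqref{eq:aalen} is nonnegative on $[-1,1]^d$, then $\sum_{j\ge1}|\beta_j(t)|\le\beta_0(t)$. So the model bounds its own $\ell_1$-norm by a quantity that can be estimated. We replace $G^{-1}$ in \eqref{eq:classical} by a Lasso approximation, and obtain data-driven bands that cover all the $B_j$ at all times. They are valid in finite samples, for arbitrary predictable covariates. Their width is of order $\sqrt{\log d/n}$ when the variance inflation factors are bounded.

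\emph{Second contribution.} We prove an oracle inequality with leading constant $1$ that holds at all times simultaneously. The squared error is of order $\min(s\log d/n,\sqrt{\log d/n})$, where $s$ is the sparsity of $B(t)$. Thus an arbitrary dependence on time costs nothing in rate.

\emph{Third contribution.} We obtain $\sqrt n$-inference on one effect. The bias of our first estimator is a sum of integrals $\int\eps_{jk}\,dB_k$ with \emph{observed} predictable integrands. Each of them can be estimated although $\beta_k$ cannot, and we threshold them one by one. The corrected estimator has a Gaussian limit when $s\log d=o(\sqrt n)$. No sparsity of the inverse Gram matrix is required. Iterating the correction removes the positivity condition when $s\le n^{1/2-\eta}$.

\emph{Fourth contribution.} We prove matching lower bounds. In particular, the width $\sqrt{\log d/n}$ cannot be reduced, even for one coefficient at one time, and even when all the true effects vanish.

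Several of our tools come from linear regression. Approximate inverses of the Gram matrix are due to \cite{zz,vdg,jm}, and the program we use appears in \cite{jm,liuluo}. Intervals that account for the bias under a given $\ell_1$ bound are studied in \cite{akk}. The regularizing effect of sign constraints is studied in \cite{sh}, and positivity on a box is used for likelihood estimation of \eqref{eq:aalen} in \cite{lgp}. The bound for soft thresholding is in the spirit of \cite{dj}. Our iterated correction is reminiscent of higher-order influence functions \cite{robins}. The lower bound for one coefficient adapts the mixture argument of \cite{rszz,caiguo}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:construction} builds the estimators. Bands and oracle inequalities are in Section~\ref{sec:bands}, inference on one effect is in Section~\ref{sec:inference}, and lower bounds are in Section~\ref{sec:lower}. All proofs are in Section~\ref{sec:proofs}.

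\section{The nonparametric Aalen model}\label{sec:model}

We work on $[0,1]$, with a filtration satisfying the usual conditions. For $i=1,\dots,n$ we observe a counting process $N_i$, a predictable at-risk indicator $Y_i(t)\in\{0,1\}$, and predictable covariates $X_i(t)\in[-1,1]^d$. No two of the $N_i$ jump together. Put $p=d+1$ and $U_i(t)=Y_i(t)(1,X_i(t))\in\R^p$, with coordinates indexed by $0,\dots,d$. The intensity of $N_i$ is
\[
\alpha_i(t)=Y_i(t)\,\alpha(t,X_i(t))=U_i(t)^\top\beta(t),
\]
where $\beta:[0,1]\to\R^p$ is deterministic and integrable. We write $M_i(t)=N_i(t)-\int_0^t\alpha_i(u)\,du$. This covers right censoring, left truncation, recurrent events and internal time-dependent covariates. The total variation of $B_k$ is $V_k=\int_0^1|\beta_k(u)|\,du$.

The $\ell_q$-norm is $|\cdot|_q$, the canonical basis is $(e_j)$, and $|b|_G^2=b^\top Gb$. We use two assumptions.

\begin{assumption}[Positivity]\label{ass:P}
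For all $t$ and all $x\in[-1,1]^d$, we have $\alpha(t,x)\ge0$.
\end{assumption}

Taking $x_j=-\sgn\beta_j(t)$ shows that this is equivalent to $\sum_{j\ge1}|\beta_j(t)|\le\beta_0(t)$. Hence
\begin{equation}\label{eq:l1}
|\beta(t)|_1\le2\beta_0(t)\qquad\text{and}\qquad\alpha_i(t)\le2\beta_0(t).
\end{equation}
Under Assumption~\ref{ass:P} we write $\Lambda=B_0(1)$.

The assumption follows from the model itself when the support of the covariates contains the vertices of the box. An example is a set of binary markers for which no combination is impossible. It also holds, after an affine change of variables, for a dictionary of $[0,1]$-valued functions with nonnegative coefficients and baseline, a setting considered in \cite{gg}. In other cases it is a real restriction, which Theorem~\ref{thm:nopos} replaces by sparsity.

\begin{assumption}[Design]\label{ass:D}
The individuals are i.i.d. The path $U_i$ is a left-continuous step function with at most $J\ge1$ jumps. For every $t$, the matrix $\Sigma(t)=\E[U_1(t)U_1(t)^\top]$ is invertible and $\max_j(\Sigma(t)^{-1})_{jj}\le\nu$.
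\end{assumption}

For right-censored data with baseline covariates, $J=1$. In general $J$ enters only through $\log J$. The condition on $\Sigma(t)^{-1}$ says that no covariate is almost a linear combination of the others in the population at risk. It is what keeps the variance of \eqref{eq:classical} of order $1/n$ in fixed dimension. It is weaker than a lower bound on the eigenvalues of $\Sigma(t)$, but it does not follow from a restricted eigenvalue condition.

\section{Construction of the estimators}\label{sec:construction}

\subsection{A Lasso inverse of the Gram matrix}

Choose $\nu\ge1$ and a confidence parameter $\ell\ge1$, and put
\[
\delta=\sqrt{\frac{\nu\ell}{n}},\qquad\mu=6\delta,\qquad\rho=\frac{\nu}{4\delta}.
\]
Throughout the paper we assume that $\delta\le1/36$. Whenever Assumption~\ref{ass:D} is made, it is with this $\nu$. No constant has been optimized.

For each $j$ and $t$, let
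\begin{equation}\label{eq:lasso}
\hat\theta^j(t)\in\argmin_{|\theta|_1\le\rho}\Big\{\frac12\theta^\top G(t)\theta-e_j^\top\theta+\mu|\theta|_1\Big\},
\end{equation}
and define the weights and the imbalances
\[
w_{ij}(t)=\frac1nU_i(t)^\top\hat\theta^j(t),\qquad
\eps_{jk}(t)=\big(G(t)\hat\theta^j(t)-e_j\big)_k .
\]
By strict convexity, these do not depend on the choice of the minimizer. They are therefore continuous functions of $(U_i(t))_{i\le n}$, and so they are predictable. Note that $|w_{ij}|\le\rho/n$. Our first estimator is
\[
\hat B_j(t)=\sum_{i=1}^n\int_0^tw_{ij}(u)\,dN_i(u).
\]
Since $\sum_iw_{ij}\alpha_i=(G\hat\theta^j)^\top\beta$, it satisfies
\begin{equation}\label{eq:key}
d\hat B_j=dB_j+\sum_{k=0}^d\eps_{jk}\,dB_k+d\cM_j,
\qquad\cM_j(t)=\sum_{i=1}^n\int_0^tw_{ij}\,dM_i .
\end{equation}
We say that the design is \emph{balanced} on the observable event
\[
\cB=\big\{|\eps_{jk}(t)|\le\mu\ \text{ for all } j,k \text{ and all } t\in(0,1]\big\}.
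\]

\subsection{Data-driven radii}

As in \cite{gg}, the noise is measured by its optional variation, which is observed:
\[
Q_j(t)=\sum_{i=1}^n\int_0^tw_{ij}^2\,dN_i,\qquad
\xi_j(t)=\delta+\frac\ell\delta\,Q_j(t).
\]
By \eqref{eq:l1}, the bias in \eqref{eq:key} is at most $2\mu B_0(t)$ on $\cB$. We estimate $B_0$ from above and define the radii:
\[
\hat\Lambda(t)=\frac{(\hat B_0(t)+\xi_0(t))_+}{1-2\mu},\qquad
R_j(t)=\xi_j(t)+2\mu\hat\Lambda(t).
\]
Let $\soft(y,r)=\sgn(y)(|y|-r)_+$. Our sparse estimator is $\check B_j(t)=\soft(\hat B_j(t),R_j(t))$. Equivalently, $\check B(t)$ minimizes $|b-\hat B(t)|_2^2+2\sum_jR_j(t)|b_j|$ over $b\in\R^p$.

\subsection{Estimating the bias}

The $k$-th term of the bias is $\int\eps_{jk}\,dB_k$. Its integrand is known and small, so $\int\eps_{jk}\,d\hat B_k$ estimates it with an error of order $\mu\delta$. Summing these $p$ estimates would add up $p$ errors. We threshold each of them first:
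\begin{equation}\label{eq:debiased}
\tilde B_j(t)=\hat B_j(t)-\sum_{k=0}^d\soft\Big(\int_0^t\eps_{jk}\,d\hat B_k,\ \mu R_k(t)\Big).
\end{equation}
This differs from the usual one-step correction, which would integrate $\eps_{jk}$ against a sparse estimator of $B_k$. A coefficient that oscillates may have a tiny cumulative effect and still produce a large bias. Estimator \eqref{eq:debiased} detects such a coefficient through the bias that it produces.

Computing $\hat B$, $\check B$ and $\tilde B$ takes $p$ Lasso problems at each failure time.

\section{Confidence bands and oracle inequalities}\label{sec:bands}

In what follows, we write
\[
\varpi=11\,nJp^2e^{-\ell}.
\]
The choice $\ell=x+\log(11nJp^2)$ gives $\varpi=e^{-x}$.

\begin{theorem}\label{thm:bands}
Suppose that Assumption~\ref{ass:P} holds. With probability at least $1-2pe^{-\ell}$, either $\cB$ fails or
\begin{equation}\label{eq:band}
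|\hat B_j(t)-B_j(t)|\le R_j(t)\qquad\text{for all } j\in\{0,\dots,d\},\ t\in[0,1].
\end{equation}
If Assumption~\ref{ass:D} holds too, then with probability at least $1-\varpi$, the event $\cB$ and the bounds \eqref{eq:band} hold, and
\[
\max_j\sup_tR_j(t)\le38(1+\Lambda)\sqrt{\frac{\nu\ell}{n}} .
\]
\end{theorem}

The first statement assumes nothing on the covariates, not even independence between individuals. One reports the bands when $\cB$ holds, and the whole line otherwise. Declaring $j$ active when its band excludes $0$ at some time then controls the family-wise error rate in finite samples.

\begin{remark}
It is not necessary to know $\nu$. One can intersect the bands obtained for $\nu=1,2,4,\dots$ This multiplies the error probability by at most $\log_2n$.
\end{remark}

\begin{theorem}\label{thm:oracle}
Suppose that Assumption~\ref{ass:P} holds. On the event \eqref{eq:band}, we have for all $t\in[0,1]$
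\[
|\check B(t)-B(t)|_2^2\le\min_{b\in\R^p}\Big\{|b-B(t)|_2^2+4\sum_{j:\,b_j\ne0}R_j(t)^2\Big\},
\]
and also $|\check B(t)-B(t)|_2^2\le4B_0(t)\max_jR_j(t)$.
\end{theorem}

Under Assumption~\ref{ass:D}, the first bound is of order $s\ell/n$ if $B(t)$ has $s$ nonzero coordinates. The support may change with $t$. The second bound is of order $\sqrt{\ell/n}$ whatever the sparsity. These are analogues of the fast and slow rates of \cite{gg} for time-varying effects, here for the error on the coefficients. They bound the mean squared error on the cumulative hazard of a new individual with fixed covariates, up to the largest eigenvalue of the second moment matrix of these covariates.

The next result concerns an effect $\beta_j$ itself, estimated by smoothing as in \cite{rh}. Only the function of interest has to be smooth.

\begin{corollary}\label{cor:kernel}
Suppose that Assumptions~\ref{ass:P} and~\ref{ass:D} hold, that $\nu$ and $\sup_t\beta_0(t)$ stay bounded, and that $\varpi\to0$. Let $\beta_j$ lie in a fixed H\"older ball of order $\sigma>0$. Let $K$ be a bounded kernel of order $\lfloor\sigma\rfloor$ supported on $[-1,1]$, and $h=n^{-1/(2\sigma+1)}$. Then, for fixed $t\in(0,1)$,
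\[
\frac1h\int_0^1K\Big(\frac{u-t}h\Big)d\hat B_j(u)-\beta_j(t)=O_\P\Big(n^{-\sigma/(2\sigma+1)}+\sqrt{\ell/n}\Big).
\]
\end{corollary}

So the rate available with a single covariate is attained as long as $\log(dJ)=O(n^{1/(2\sigma+1)})$, even if all $d$ effects are nonzero.

\section{Inference on one effect}\label{sec:inference}

\begin{theorem}\label{thm:debias}
Suppose that Assumptions~\ref{ass:P} and~\ref{ass:D} hold. With probability at least $1-\varpi$,
\begin{equation}\label{eq:remainder}
\max_j\sup_t|\tilde B_j(t)-B_j(t)-\cM_j(t)|\le456(1+\Lambda)\,\delta\sum_{k=0}^d\min(V_k,\delta).
\end{equation}
Moreover, $\P\big(\sup_t|\cM_j(t)|>x\sqrt{6\nu\Lambda/n}\big)\le x^{-2}+\varpi$ for every $j$ and $x>0$.
\end{theorem}

The sum in \eqref{eq:remainder} is at most $2\Lambda$ by \eqref{eq:l1}. It is also at most $(s+1)\delta$ if only $s$ of the functions $\beta_1,\dots,\beta_d$ are nonzero. For bounded $\nu$ and $\Lambda$, and with no knowledge of $s$, the estimator $\tilde B_j$ therefore has the uniform error
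\begin{equation}\label{eq:rate}
\frac1{\sqrt n}+\min\Big(\frac{s\ell}n,\sqrt{\frac\ell n}\Big).
\end{equation}

Positivity was used to bound the bias of the estimates in \eqref{eq:debiased}. In a sparse model, this bias can be estimated in its turn, and so on. This leads to the following result. The estimator is defined in Section~\ref{sec:proof-debias}.

\begin{theorem}\label{thm:nopos}
Suppose that Assumption~\ref{ass:D} holds, but not necessarily Assumption~\ref{ass:P}. Let $\alpha_i(t)\le A(t)$ for a deterministic function $A$ with $\int_0^1A\le2\Lambda$. Suppose that at most $s$ of the functions $\beta_0,\dots,\beta_d$ are nonzero, and that $q=12s\delta\le1/2$. For every integer $m\ge1$ there is an estimator $\tilde B^{(m)}$, which depends on $s$ and $\Lambda$ and takes $O(p^m)$ further operations per failure, such that
\[
\max_j\sup_t|\tilde B^{(m)}_j(t)-B_j(t)-\cM_j(t)|\le24(3+7\Lambda)\,s\delta^2+\sqrt\nu\,\Lambda\,q^m
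\]
with probability at least $1-\varpi-4p^me^{-\ell}$.
\end{theorem}

It remains to find the law of $\cM_j$. This is not a routine step. The vector $\Sigma(t)^{-1}e_j$ may be dense, in which case $\hat\theta^j(t)$ need not estimate it. We show that the variance of $\cM_j$ concentrates all the same. In the next statement, the model, the dimension and the index $j$ may depend on $n$.

\begin{theorem}\label{thm:clt}
Suppose that Assumption~\ref{ass:D} holds with a fixed $\nu$, and that $\varpi\to0$. Suppose that $\alpha_-Y_i\le\alpha_i\le\alpha_+$ for fixed constants $\alpha_-,\alpha_+>0$. Let $\bar B_j$ be one of the following estimators:
\begin{enumerate}
\item[(a)] $\bar B_j=\tilde B_j$, when Assumption~\ref{ass:P} holds, $\Lambda$ is bounded and $\sqrt\ell\sum_k\min(V_k,\delta)\to0$;
\item[(b)] $\bar B_j=\tilde B_j^{(m)}$, when at most $s\le n^{1/2-\eta}$ of the $\beta_k$ are nonzero and $\log(pJ)=n^{o(1)}$. Here $\eta>0$ and $m>1/(2\eta)$ are fixed, $\Lambda=\alpha_+/2$ and $\ell=(m+3)\log(npJ)$.
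\end{enumerate}
Then, for every fixed $t\in(0,1]$ and a standard Brownian motion $W$,
\[
\frac{\bar B_j(t)-B_j(t)}{\sqrt{Q_j(t)}}\Rightarrow N(0,1),
\qquad
\sup_{u\le1}\frac{|\bar B_j(u)-B_j(u)|}{\sqrt{Q_j(1)}}\Rightarrow\sup_{u\le1}|W(u)| .
\]
Moreover, $nQ_j(1)$ is bounded in probability.
\end{theorem}

These are the pointwise intervals and the bands of the classical theory, with the same variance formula.

\begin{remark}
Condition (a) holds if $s\ell=o(\sqrt n)$, but it does not require exact sparsity. The model already implies that $\sum_k\min(V_k,\delta)=O(1)$, and (a) asks for $o(\ell^{-1/2})$. For instance, it holds if $\ell=O(\log n)$ and the $k$-th largest of the $V_k$ is $O(1/(k\log^2k))$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

Let $\cP(s)$ be the set of models \eqref{eq:aalen} with the following properties. The covariates are fixed in time and lie in $\{-1,1\}^d$. Each individual is followed until its first failure or until time $1$. The hazard takes its values in $[1/2,3/2]$ on the box, and Assumption~\ref{ass:D} holds with $\nu=6$ and $J=1$. At most $s$ of the functions $\beta_1,\dots,\beta_d$ are nonzero. Let $P_0\in\cP(s)$ be the model with uniform covariates and $\alpha\equiv1$.

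\begin{theorem}\label{thm:lower}
For every $\kappa>0$ there is $c>0$ such that the following holds for all large $n$, all $n^{1+\kappa}\le d\le e^n$ and all $2\le s\le d$. Put $r=\min(s\log d/n,\sqrt{\log d/n})$.
\begin{enumerate}
\item[(i)] Every estimator $T$ satisfies $\sup_{P\in\cP(s)}P\big(|T-B_1(1)|\ge c(n^{-1/2}+r)\big)\ge1/3$.
\item[(ii)] If an interval covers $B_1(1)$ with probability at least $0.9$ under every $P\in\cP(s)$, then its length is at least $c(n^{-1/2}+r)$ with $P_0$-probability at least $0.7$.
\item[(iii)] Every vector-valued estimator $T$ satisfies $\sup_{P\in\cP(s)}P\big(|T-B(1)|_2^2\ge cr\big)\ge1/2$.
\end{enumerate}
\end{theorem}

In this range, the upper bounds apply with $\ell$ of order $\log d$, provided that $\log d/n$ is below a numerical constant. Part (i) then shows that \eqref{eq:rate} is the minimax rate. In particular, $\sqrt n$-inference is impossible when $s\log d/\sqrt n\to\infty$. Part (ii) with $s=d$ shows that the width in Theorem~\ref{thm:bands} is optimal, and part (iii) shows that the rates in Theorem~\ref{thm:oracle} are optimal. We make no claim about the logarithmic factors when $d<n^{1+\kappa}$.

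\section{Proofs}\label{sec:proofs}

\subsection{Control of the noise}

The first inequality below is a counting process form of a known one \cite{fgl,howard}. See \cite{gg,hrr} for related bounds with the optional variation.

\begin{lemma}\label{lem:noise}
If the $H_i$ are predictable and $|H_i|\le1/2$, then with probability at least $1-e^{-\ell}$,
\begin{equation}\label{eq:exp}
\sum_i\int_0^tH_i\,dM_i\le\ell+\sum_i\int_0^tH_i^2\,dN_i\qquad\text{for all }t.
\end{equation}
Consequently, for each $j$ and each predictable $f$ with $|f|\le1$, we have with probability at least $1-2e^{-\ell}$
\begin{equation}\label{eq:noise}
\Big|\int_0^tf\,d\cM_j\Big|\le\xi_j(t)\qquad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
The process $\exp\big(\sum_i\int_0^t\log(1+H_i)\,dN_i-\sum_i\int_0^tH_i\alpha_i\,du\big)$ is the stochastic exponential of $\sum_i\int H_i\,dM_i$. It is a nonnegative local martingale started at $1$, so it stays below $e^\ell$ with probability at least $1-e^{-\ell}$. Now \eqref{eq:exp} follows from $\log(1+h)\ge h-h^2$ for $|h|\le1/2$.

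Put $\gamma=\ell/\delta$. Then $\gamma|w_{ij}|\le\gamma\rho/n=1/4$. Apply \eqref{eq:exp} to $H_i=\pm\gamma fw_{ij}$ and divide by $\gamma$ to get \eqref{eq:noise}.
\end{proof}

\subsection{Control of the Lasso inverse}

Let $F_j(t)$ be minus the minimal value in \eqref{eq:lasso}.

\begin{lemma}\label{lem:design}
Suppose that Assumption~\ref{ass:D} holds. For fixed $j$ and $t$, we have with probability at least $1-3pe^{-\ell}$
\begin{equation}\label{eq:good}
\max_k|\eps_{jk}(t)|\le\mu,\qquad|\hat\theta^j(t)|_{G(t)}^2\le3\nu,\qquad F_j(t)\le3\nu/2 .
\end{equation}
With probability at least $1-6nJp^2e^{-\ell}$, this holds for all $j$ and all $t\in(0,1]$.
\end{lemma}

\begin{proof}
Fix $j$, $t$ and an index $i_0$. We drop $t$ from the notation.

\emph{Step 1: approximately balancing weights exist.} Let $\zeta_i=e_j^\top\Sigma^{-1}U_i$, so that $\E[\zeta_iU_i]=e_j$ and $\E\zeta_i^2\le\nu$. For $i\ne i_0$, let $a_i$ be $\zeta_i$ clipped to $[-L,L]$, where $L=\nu/\delta$. Put $a_{i_0}=0$. We claim that, with probability at least $1-(2p+1)e^{-\ell}$,
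\begin{equation}\label{eq:feasible}
\Big|\frac1n\sum_ia_iU_i-e_j\Big|_\infty\le3\delta,\qquad\frac1n\sum_ia_i^2\le3\nu .
\end{equation}
Clipping changes each coordinate of the mean by at most $\E(|\zeta_i|-L)_+\le\nu/(4L)=\delta/4$. Omitting $i_0$ changes it by at most $1/n\le\delta/36$. By Bernstein's inequality \cite{blm}, each coordinate deviates from its mean by at most
\[
\sqrt{2\nu\ell/n}+2L\ell/(3n)=(\sqrt2+2/3)\delta,
\]
except with probability $2e^{-\ell}$. These three terms add up to less than $3\delta$.

Next, $\E\exp(a_i^2/L^2)\le\exp((e-1)\nu/L^2)$. By Markov's inequality, $\sum_ia_i^2\le(e-1)n\nu+L^2\ell=en\nu$, except with probability $e^{-\ell}$. This proves the claim.

\emph{Step 2: duality.} By \eqref{eq:feasible} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
e_j^\top b\le\sqrt{3\nu}\,|b|_G+\frac\mu2|b|_1\qquad\text{for all }b\in\R^p .
\end{equation}
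So the objective in \eqref{eq:lasso} is at least $\frac\mu2|b|_1-3\nu/2$. This gives $F_j\le3\nu/2$, and shows that the objective has a minimizer $\theta$ over $\R^p$. The optimality conditions are
\[
|G\theta-e_j|_\infty\le\mu,\qquad|\theta|_G^2+\mu|\theta|_1=e_j^\top\theta .
\]
Together with \eqref{eq:dual}, they give $|\theta|_G^2+\frac\mu2|\theta|_1\le\sqrt{3\nu}\,|\theta|_G$. Hence $|\theta|_G^2\le3\nu$ and $|\theta|_1\le3\nu/(2\mu)=\rho$. So $\theta$ solves \eqref{eq:lasso}, and \eqref{eq:good} follows.

\emph{Step 3: all times.} The design at any $t\in(0,1]$ equals the design at time $1$, or at a jump time of one of the $U_i$. There are at most $nJ+1\le2nJ$ such times. For a jump time of $U_{i_0}$, condition on the path of individual $i_0$. The time is then deterministic, the other individuals are still i.i.d., and Step~1 does not use individual $i_0$. A union bound over these times and over $j$ concludes the proof.
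\end{proof}

Suppose now that Assumption~\ref{ass:D} holds, and that $\alpha_i\le A$ with $\int_0^1A\le2\Lambda$. Under Assumption~\ref{ass:P}, this is true with $A=2\beta_0$. Let $\cE$ be the event on which \eqref{eq:good} holds for all $j$ and $t$, and \eqref{eq:exp} holds with $H_i=\gamma^2w_{ij}^2$ for all $j$. Then $\cE\subset\cB$ and
\[
\P(\cE)\ge1-(6nJp^2+p)e^{-\ell}.
\]
On $\cE$, we have
\begin{equation}\label{eq:variation}
\sum_i\int_0^1w_{ij}^2\alpha_i\,du\le\frac1n\int_0^1|\hat\theta^j|_G^2\,A\,du\le\frac{6\nu\Lambda}n .
\end{equation}
Since $0\le H_i\le1/16$, inequality \eqref{eq:exp} gives $\frac{15}{16}\gamma^2Q_j(1)\le\ell+6\gamma^2\nu\Lambda/n=(1+6\Lambda)\ell$. Therefore, on $\cE$,
\begin{equation}\label{eq:xi}
\xi_j(t)\le\xi^*:=(3+7\Lambda)\delta\qquad\text{for all }j\text{ and }t.
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:bands} and~\ref{thm:oracle} and of Corollary~\ref{cor:kernel}}

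Suppose that $\cB$ holds, and that \eqref{eq:noise} holds for a pair $(j,f)$. By \eqref{eq:key} and \eqref{eq:l1},
\begin{equation}\label{eq:basic}
\Big|\int_0^tf\,d\hat B_j-\int_0^tf\,dB_j\Big|\le\xi_j(t)+2\mu B_0(t)\qquad\text{for all }t.
\end{equation}
With probability at least $1-2pe^{-\ell}$, inequality \eqref{eq:noise} holds for $f=1$ and all $j$. On $\cB$, the case $j=0$ of \eqref{eq:basic} then gives $(1-2\mu)B_0\le\hat B_0+\xi_0$, that is, $B_0\le\hat\Lambda$. So the right side of \eqref{eq:basic} is at most $R_j(t)$, which proves \eqref{eq:band}.

Intersect with $\cE$. Since $\mu\le1/6$, we get from \eqref{eq:basic} and \eqref{eq:xi} that
\[
\hat\Lambda\le\frac{(1+2\mu)\Lambda+2\xi^*}{1-2\mu}\le2\Lambda+3\xi^*,
\qquad R_j\le2\xi^*+4\mu\Lambda\le38(1+\Lambda)\delta .
\]
This proves Theorem~\ref{thm:bands}.

Soft thresholding has the following elementary property:
\begin{equation}\label{eq:soft}
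|y-x|\le r\quad\Longrightarrow\quad|\soft(y,r)-x|\le\min(|x|,2r).
\end{equation}
Hence $|\check B(t)-B(t)|_2^2\le\sum_j\min(B_j(t)^2,4R_j(t)^2)$ on the event \eqref{eq:band}. This sum equals the minimum in Theorem~\ref{thm:oracle}. It is also at most $2|B(t)|_1\max_jR_j(t)$, and $|B(t)|_1\le2B_0(t)$. This proves Theorem~\ref{thm:oracle}.

For Corollary~\ref{cor:kernel}, integrate the kernel against \eqref{eq:key}. The first term is $\beta_j(t)+O(h^\sigma)$. On $\cE$, the second term is $O(\mu)$ by \eqref{eq:l1}. On $\cE$, the third term is unchanged if $w_{ij}$ is multiplied by the predictable indicator of $\{|\hat\theta^j|_G^2\le3\nu\}$. After this change, it is centered with variance $O(1/(nh))$. \hfill$\square$

\subsection{Proofs of Theorems~\ref{thm:debias} and~\ref{thm:nopos}}\label{sec:proof-debias}

Let $f_{jk}$ be $\eps_{jk}/\mu$ clipped to $[-1,1]$. It is predictable, and it equals $\eps_{jk}/\mu$ on $\cB$.

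\emph{Proof of Theorem~\ref{thm:debias}.} Work on $\cE$, and suppose that \eqref{eq:noise} holds for all the pairs $(k,1)$ and $(k,f_{jk})$. This fails with probability at most $(6nJp^2+3p+2p^2)e^{-\ell}\le\varpi$. By \eqref{eq:basic} and $B_0\le\hat\Lambda$,
\[
\Big|\int_0^t\eps_{jk}\,d\hat B_k-\int_0^t\eps_{jk}\,dB_k\Big|\le\mu R_k(t).
\]
We also have $|\int_0^t\eps_{jk}\,dB_k|\le\mu V_k$. So \eqref{eq:key}, \eqref{eq:debiased} and \eqref{eq:soft} give
\[
|\tilde B_j(t)-B_j(t)-\cM_j(t)|\le\mu\sum_k\min(V_k,2R_k(t)).
\]
Since $\mu=6\delta$ and $2R_k\le76(1+\Lambda)\delta$, this is \eqref{eq:remainder}.

For the bound on $\cM_j$, multiply $w_{ij}$ by the indicator of $\{|\hat\theta^j|_G^2\le3\nu\}$. This leaves $\cM_j$ unchanged on $\cE$, and \eqref{eq:variation} now holds surely. Doob's inequality concludes. \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{thm:nopos}.} Let $S=\{k:\beta_k\not\equiv0\}$. We have $\beta_k(t)=\E[e_k^\top\Sigma(t)^{-1}U_1(t)\,\alpha_1(t)]$, so that $|\beta_k|\le\sqrt\nu A$ and $V_k\le2\sqrt\nu\Lambda$.

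A path of length $r$ is a sequence $\pi=(k_0,\dots,k_r)$ of indices. Put $f_\pi=\prod_{a=1}^rf_{k_{a-1}k_a}$, with $f_\pi=1$ if $r=0$, and
\[
I_\pi(t)=\int_0^tf_\pi\,dB_{k_r},\qquad\hat I_\pi(t)=\int_0^tf_\pi\,d\hat B_{k_r}.
\]
Write $(\pi,k)$ for the path extended by $k$. On $\cB$, identity \eqref{eq:key} gives
\begin{equation}\label{eq:tree}
\hat I_\pi=I_\pi+\mu\sum_kI_{(\pi,k)}+\int_0^{\,\cdot}f_\pi\,d\cM_{k_r}.
\end{equation}
Define the thresholds $\lambda_m=\sqrt\nu\Lambda$ and $\lambda_r=\xi^*+q\lambda_{r+1}$ for $r<m$. Set $\tilde I_\pi=0$ for the paths of length $m$. For $r=m-1,\dots,1$, and then for the estimator itself, set
\[
\tilde I_\pi=\soft\Big(\hat I_\pi-\mu\sum_k\tilde I_{(\pi,k)},\ \lambda_r\Big),
\qquad
\tilde B^{(m)}_j=\hat B_j-\mu\sum_k\tilde I_{(j,k)} .
\]
There are at most $2p^m$ paths with $1\le r<m$. We work on $\cE$, and suppose that \eqref{eq:noise} holds for the pair $(k_r,f_\pi)$ for each of them. This has the required probability.

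We show by downward induction on $r\ge1$ that
\[
\sup_t|\tilde I_\pi(t)-I_\pi(t)|\le2\lambda_r\mathbf 1\{k_r\in S\}.
\]
For $r=m$, this follows from $|I_\pi|\le V_{k_r}$. Suppose that it holds for $r+1$. By \eqref{eq:tree} and \eqref{eq:xi}, the first argument of $\soft$ is within $\xi^*+2s\mu\lambda_{r+1}=\lambda_r$ of $I_\pi$. Since $I_\pi=0$ when $k_r\notin S$, the claim follows from \eqref{eq:soft}.

Finally, \eqref{eq:tree} with $r=0$ gives $|\tilde B_j^{(m)}-B_j-\cM_j|\le2s\mu\lambda_1=q\lambda_1$. Since $q\le1/2$, we have $\lambda_1\le2\xi^*+q^{m-1}\sqrt\nu\Lambda$, which is the stated bound. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:clt}}

In both cases, Theorems~\ref{thm:debias} and~\ref{thm:nopos} give $\sqrt n\sup_t|\bar B_j-B_j-\cM_j|\to0$ in probability. So it is enough to study $\sqrt n\cM_j$. Its predictable variation is $\alpha_+\int_0^tT(u)\,du$, where
\[
T=\frac1n\sum_iz_i\,(U_i^\top\hat\theta^j)^2,\qquad z_i=\alpha_i/\alpha_+\in[0,1].
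\]
Note that $\varpi\to0$ forces $\ell\to\infty$. The main step is to prove that
\begin{equation}\label{eq:conc}
\sup_u\E T(u)=O(1),\qquad\sup_u\E|T(u)-\E T(u)|=O(\ell^{-1/4}).
\end{equation}
Fix $u$ and drop it from the notation. We write $T$ as a derivative of the value of a perturbed program, and show that this value concentrates.

\emph{Step 1: the perturbed program.} For $y\in[0,1]$, let $c_i=1+yz_i\in[1,2]$ and
\[
\Phi_y(\theta)=e_j^\top\theta-\mu|\theta|_1-\frac1{2n}\sum_ic_i(U_i^\top\theta)^2,
\qquad F(y)=\max_{|\theta|_1\le\rho}\Phi_y(\theta).
\]
Let $\theta_y$ be a maximizer, with $\theta_0=\hat\theta^j$. The function $\Phi_y$ is the sum of a concave quadratic form and a concave function. So, for all $|\theta|_1\le\rho$,
\begin{equation}\label{eq:strong}
\Phi_y(\theta)\le F(y)-\frac1{2n}\sum_ic_i\big(U_i^\top(\theta-\theta_y)\big)^2 .
\end{equation}
Taking $\theta=0$ gives $|\theta_y|_G^2\le2F(y)\le2F(0)$. We always have $F(0)\le\rho$. By Lemma~\ref{lem:design},
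\[
\E F(0)\le3\nu/2+3p\rho e^{-\ell}=O(1),
\]
because $\rho\le\sqrt{\nu n}$ and $\varpi\to0$. Since $T\le|\theta_0|_G^2$, this proves the first part of \eqref{eq:conc}.

\emph{Step 2: concentration of the value.} Let $F^{(i)}(y)\ge F(y)$ be the value obtained by deleting the $i$-th term of the sum in $\Phi_y$. It does not depend on $U_i$. By \eqref{eq:strong} and $|U_i^\top\theta|\le\rho$,
\[
F^{(i)}(y)-F(y)\le\max_{|\theta|_1\le\rho}\frac{c_i}{2n}\Big[(U_i^\top\theta)^2-\big(U_i^\top(\theta-\theta_y)\big)^2\Big]\le\frac{2\rho}n|U_i^\top\theta_y| .
\]
The vectors $U_i$ are independent, and $z_i$ is a function of $U_i$. The Efron--Stein inequality, in the form $\var F\le\sum_i\E(F-F^{(i)})^2$ \cite[Theorem~3.1]{blm}, gives
\[
\var F(y)\le\frac{4\rho^2}n\,\E|\theta_y|_G^2\le\frac{\nu}{2\ell}\,\E F(0)=O(1/\ell).
\]

\emph{Step 3: the derivative.} We have $F(y)\ge\Phi_y(\theta_0)=F(0)-yT/2$. Conversely, let $|\theta|_1\le\rho$ and $x=|\theta-\theta_0|_G$. By the Cauchy--Schwarz inequality, $\frac1n\sum_iz_i(U_i^\top\theta)^2\ge T-2x\sqrt T$. With \eqref{eq:strong} at $y=0$, this gives
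\[
\Phi_y(\theta)\le F(0)-\frac{x^2}2-\frac{yT}2+yx\sqrt T\le F(0)-\frac{yT}2+\frac{y^2T}2 .
\]
So $2(F(0)-F(y))/y$ lies between $(1-y)T$ and $T$. By Step~2,
\[
\E|T-\E T|\le2y\,\E T+O\big(1/(y\sqrt\ell)\big).
\]
The choice $y=\ell^{-1/4}$ proves \eqref{eq:conc}.

\emph{Step 4: conclusion.} Let $v_n(t)=\alpha_+\int_0^t\E T(u)\,du$. By \eqref{eq:conc}, the functions $v_n$ are uniformly Lipschitz, and the predictable variation of $\sqrt n\cM_j$ is $v_n+o_\P(1)$. On the event \eqref{eq:good}, we have
\[
1-\mu\le e_j^\top G\hat\theta^j\le|\hat\theta^j|_G,
\]
so that $\alpha_+T\ge\alpha_-(1-\mu)^2$. Hence $v_n(t)\ge\alpha_-t/2$ for large $n$. The jumps of $\sqrt n\cM_j$ are at most $\rho/\sqrt n=\frac14\sqrt{\nu/\ell}$, which tends to $0$.

Every subsequence has a further subsequence along which $v_n$ converges uniformly to a continuous function $v$. We use Rebolledo's theorem \cite[Theorem~II.5.1]{abgk}: square integrable martingales with uniformly vanishing jumps, whose predictable variations converge in probability to such a $v$, converge in law to $W\circ v$, and their optional variations converge in probability to $v$. Thus $\sqrt n\cM_j\Rightarrow W\circ v$ and $nQ_j\to v$ along this subsequence. The laws of $W(v(t))/\sqrt{v(t)}$ and of $\sup_u|W(v(u))|/\sqrt{v(1)}$ do not depend on $v$, and the theorem follows. \hfill$\square$

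\subsection{Proof of Theorem~\ref{thm:lower}}

Put
\[
a^2=\frac{\kappa}{128(1+\kappa)}\,\frac{\log d}n,\qquad s'=\min\big(s-1,\lfloor1/(8a)\rfloor\big).
\]
Then $a\le1/8$, $s'a\le1/8$ and $1\le s'\le\sqrt n$ for large $n$. Moreover, $s'a^2\ge c'r$ for some $c'>0$ that depends only on $\kappa$. Choose $s'$ disjoint blocks in $\{2,\dots,d\}$, each of size $b=\lfloor(d-1)/s'\rfloor\ge d/(2\sqrt n)$. Let $S$ contain one index from each block, chosen uniformly and independently, and put $H=\sum_{k\in S}X_k$.

In all the models below, the hazard lies in $[1/2,3/2]$ on the box. The law of $X$ has a density at least $7/8$ with respect to the uniform law. Hence $\Sigma(t)\succeq\frac78e^{-3/2}I\succeq I/6$, and these models belong to $\cP(s)$.

\emph{Step 1: an alternative with hidden confounding.} Under $P_S$, let $X$ have density $1+aX_1H$. Put $g(t)=s'a\tanh(at)$, and let
\[
B_0(t)=t+s'\log\cosh(at)+\tfrac12\log(1-g(t)^2),\qquad B_1(t)=-\artanh g(t).
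\]
Let $B_k(t)=at$ for $k\in S$, and $B_k=0$ for the other indices. Since $0\le g,g'\le s'a^2\le1/64$, we have $|\beta_0-1|\le1/32$ and $|\beta_1|\le1/32$. So the hazard lies in the required range. Moreover,
\begin{equation}\label{eq:sep}
|B_1(1)|\ge g(1)\ge s'a^2/2,
\end{equation}
and $B_1$ does not depend on $S$.

The variable $X_1$ is uniform under $P_S$. Averaging over uniform $(X_k)_{k\in S}$ gives
\[
\E\big[(1+aX_1H)e^{-atH}\mid X_1\big]=\cosh(at)^{s'}(1-X_1g)=\cosh(at)^{s'}\sqrt{1-g^2}\;e^{-X_1\artanh g}.
\]
By the choice of $B_0$ and $B_1$, the probability of surviving beyond $t$ given $X_1$ is therefore exactly $e^{-t}$. Let $Z$ be the observed time and $\Delta$ the failure indicator. We have shown that $O=(X_1,Z,\Delta)$ has the same law under $P_S$ and under $P_0$.

\emph{Step 2: the mixture is close to $P_0$.} The likelihood ratio of one individual is
\[
L_S=(1+aX_1H)\,\alpha(Z,X)^\Delta\exp\Big(-\int_0^Z(\alpha(t,X)-1)\,dt\Big).
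\]
Under $P_0$, the variables $X_2,\dots,X_d$ are independent signs, independent of $O$. By Step~1, $\E_0[L_S\mid O]=1$. The three factors of $L_S$ are bounded by $9/8$, $3/2$ and $e^{1/2}$. Changing the sign of one $X_k$ with $k\in S$ changes them by at most $2a$, $2a$ and $2ae^{1/2}$. So it changes $L_S$ by at most $16a$.

Let $S'$ be an independent copy of $S$, and $I=S\cap S'$. Given $O$ and $X_I$, the variables $L_S$ and $L_{S'}$ are independent and have the same mean. As a function of $X_I$, this mean has increments at most $16a$ in each coordinate. By the Efron--Stein inequality, applied conditionally on $O$,
\[
\E_0[L_SL_{S'}]\le1+64a^2|I| .
\]
Let $\bar P$ be the average over $S$ of the laws of the sample under $P_S$. The size $|I|$ is binomial with parameters $s'$ and $1/b$, and $s'/b\le2n/d\le2d^{-\kappa/(1+\kappa)}$. Therefore
\[
1+\chi^2(\bar P,P_0^{\otimes n})\le\E e^{64na^2|I|}\le\exp\Big(\frac{s'}be^{64na^2}\Big)\le\exp\big(2d^{-\kappa/(2+2\kappa)}\big).
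\]
For large $n$, the total variation distance between $\bar P$ and $P_0^{\otimes n}$ is thus at most $0.1$.

\emph{Step 3: proof of (i) and (ii).} For uniform covariates and a constant hazard $1+X^\top\vartheta$, the Kullback--Leibler divergence of one individual from $P_0$ is
\begin{equation}\label{eq:kl}
\E\int_0^1Y(t)(\alpha\log\alpha-\alpha+1)\,dt\le\E(\alpha-1)^2=|\vartheta|_2^2 .
\end{equation}
By Pinsker's inequality, the sample with hazard $1+X_1/(10\sqrt n)$ is also within $0.1$ of $P_0^{\otimes n}$ in total variation.

So there is an alternative within $0.1$ of $P_0^{\otimes n}$ under which $B_1(1)$ takes a fixed value $D$, with $|D|\ge\max(c'r/2,\,n^{-1/2}/10)$ by \eqref{eq:sep}. Under $P_0$ we have $B_1(1)=0$. The probabilities that $T$ errs by at least $|D|/2$ under these two laws add up to at least $0.9$, which gives (i). An interval as in (ii) contains $0$ with $P_0$-probability at least $0.9$, and contains $D$ with $P_0$-probability at least $0.8$. This gives (ii).

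\emph{Step 4: proof of (iii).} Take uniform covariates and the hazard $1+aH$, with $S$ random as above. In each block, guess the element of $S$ by a largest coordinate of $T$. Each wrong guess contributes at least $a^2/2$ to $|T-B(1)|_2^2$. So a loss below $s'a^2/4$ requires more than $s'/2$ correct guesses. If the data were drawn from $P_0$ independently of $S$, this would have probability at most $2^{s'}b^{-s'/2}$. By \eqref{eq:kl} and Fano's inequality, its actual probability is at most
\[
\frac{ns'a^2+\log2}{s'\log(\sqrt b/2)} .
\]
Since $b\ge\sqrt d/2$ and $na^2\le(\log d)/128$, this is less than $1/2$ for large $n$. \hfill$\square$

\end{document}
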